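\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newenvironment{proofc}{{\noindent \textit{Proof of Claim.}}}{\hfill $\Box$\bigskip}

\begin{document}

\title{Non-monochromatic Triangles in a $k$-Edge-Coloured Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a simple graph and let $\{E_1,\ldots,E_k\}$ be a partition of $E$ such that every triangle has all its edges in one block. We prove that either $G$ is bipartite or $2|E|-\max_i|E_i|\le\binom{|V|}{2}$, which settles two conjectures of DeVos, McDonald and Montejano. We also prove that $|V|\ge t+\sum_i\big(\sqrt{t^2+2|E_i|}-t\big)$ for some real $t\ge0$. For every $k$ and every list of block sizes, this bound on $|V|$ is best possible to within fewer than four vertices.
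\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and a \emph{triangle} is a copy of $K_3$. Our subject begins with the following classical bound.

\begin{theorem}[Mantel \cite{Ma}]
A triangle-free graph $G=(V,E)$ has $|E|\le\frac14|V|^2$.
\end{theorem}

By a \emph{$k$-edge-coloured} graph we mean a graph $G=(V,E)$ together with a decomposition $E=\sqcup_{i=1}^kE_i$ into \emph{colour classes}. A subgraph is \emph{monochromatic} if its edges lie in a single class, and \emph{non-monochromatic} otherwise. We ask how large the classes must be to force a non-monochromatic triangle. For two colours there is the following result.

\begin{theorem}[DeVos, McDonald and Montejano \cite{DMM}]\label{dmm}
Every 2-edge-coloured graph $G=(V,E)$ with $|E|+\min\{|E_1|,|E_2|\}>\binom{|V|}{2}$ has a non-monochromatic triangle.
\end{theorem}

The same authors conjectured that, with $k$ colours, each of the conditions
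\begin{equation}\label{conj}
2|E|-\max_i|E_i|>\tfrac12|V|^2\qquad\text{and}\qquad\min_i|E_i|>\tfrac1{4k-2}|V|^2
\end{equation}
forces such a triangle (Conjectures 1.4 and 1.5 in the arXiv version of \cite{DMM}). They also record an observation of Spirkl: a 4-cycle with four colours shows that $\frac12|V|^2$ cannot simply be lowered to $\binom{|V|}2$. We know of no earlier proof of either conjecture.

The closest other work concerns the least number of edges lying in triangles, in a graph of given order and size. This was first studied by Erd\H{o}s, Faudree and Rousseau \cite{EFR}. It was determined asymptotically by F\"uredi and Maleki \cite{FM}, and exactly for large graphs by Gruslys and Letzter \cite{GL}. In our language that problem has two colours, one of which appears in no triangle at all. For a version of Mantel's Theorem concerning rainbow triangles, see \cite{ADGMS}.

Our first theorem extends Theorem \ref{dmm} to any number of colours. It shows that bipartite graphs, such as Spirkl's, are the only obstacle.

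\begin{theorem}\label{exact}
If $G=(V,E)$ is a $k$-edge-coloured graph with $2|E|-\max_i|E_i|>\binom{|V|}2$, then $G$ is bipartite or has a non-monochromatic triangle.
\end{theorem}

The second condition in (\ref{conj}) implies the first, and no bipartite graph satisfies the first. So both conjectures follow. Theorem \ref{dmm} follows as well, since $\frac32\lfloor n^2/4\rfloor\le\binom n2$ for $n\ge3$.

To discuss tightness we use the construction of \cite{DMM}, with parts of arbitrary sizes. A \emph{standard} graph consists of disjoint cliques $X_1,\ldots,X_k$ and an independent set $X_0$ completely joined to all of them. Colour $i$ is given to the edges meeting $X_i$, so every triangle is monochromatic. When $|X_0|=(k-1)m$ and all other parts have size $m$, we have $2|E|-\max_i|E_i|=\binom{|V|}2$. Thus Theorem \ref{exact} is tight for every $k$.

In these tight examples the colour classes have equal sizes, and for other sizes much more is true. A standard graph with $|X_0|=t$ and $|X_i|=x_i$ has about $tx_i+\frac12x_i^2$ edges of colour $i$. Solving for $x_i$ leads us to define, for reals $e_1,\ldots,e_k\ge0$,
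\[
\Lambda(e_1,\ldots,e_k)=\min_{t\ge0}\Big\{t+\sum_{i=1}^k\big(\sqrt{t^2+2e_i}-t\big)\Big\}.
\]
Our main theorem says that this function governs the whole problem.

\begin{theorem}\label{main}
Let $e_1,\ldots,e_k$ be non-negative integers, and let $\Lambda=\Lambda(e_1,\ldots,e_k)$.
\begin{enumerate}
\item Every $k$-edge-coloured graph with $|E_i|=e_i$ for all $i$ and with fewer than $\Lambda$ vertices has a non-monochromatic triangle.
\item Some $k$-edge-coloured graph with $|E_i|=e_i$ for all $i$ and with fewer than $\Lambda+\frac72$ vertices has no non-monochromatic triangle.
\end{enumerate}
\end{theorem}

This goes beyond Theorem \ref{dmm} already for two colours, where it gives the following boundary curve.

\begin{corollary}\label{two}
Let $G=(V,E)$ be a 2-edge-coloured graph and let $a,b>0$ be reals with $a^2+ab+b^2=|V|$. If $|E_1|>\frac12a^3(a+2b)$ and $|E_2|>\frac12b^3(2a+b)$, then $G$ has a non-monochromatic triangle.
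\end{corollary}

For instance, $a=2b$ gives the thresholds $\frac{32}{98}|V|^2$ and $\frac5{98}|V|^2$. At that point $|E|+\min\{|E_1|,|E_2|\}$ is only $\frac37|V|^2$. Next, in the second condition of (\ref{conj}) the minimum can be replaced by an average.

\begin{corollary}\label{mean}
If $G=(V,E)$ is a $k$-edge-coloured graph with $\big(\frac1k\sum_i\sqrt{|E_i|}\big)^2>\frac1{4k-2}|V|^2$, then $G$ has a non-monochromatic triangle.
\end{corollary}

Finally, we obtain the optimal relation between $|E|$ and $\max_i|E_i|$ at every density. Let $n,M$ be positive integers. For real $0\le t\le n$ put $x=\sqrt{t^2+2M}-t$, and write $n-t=qx+y$ with $q$ an integer and $0\le y<x$. Let $f(n,M)$ be the maximum over $t$ of $qM+ty+\frac12y^2$.

\begin{corollary}\label{largest}
Among edge-coloured graphs with $n$ vertices, no non-monochromatic triangle, and at most $M$ edges of each colour, the largest number of edges lies between $f(n,M)-3n-4$ and $f(n,M)$.
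\end{corollary}

Theorem \ref{main} leaves at most four candidates for the least order of a graph with prescribed class sizes and no non-monochromatic triangle. We do not decide between them, nor do we classify the cases of equality in Theorem \ref{exact}. The proofs of the two theorems share only Lemma \ref{split}, and neither uses Theorem \ref{dmm}.

\section{The Proof of Theorem \ref{exact}}

Call an edge-coloured graph \emph{clean} if all its triangles are monochromatic. We write $N(u)$ for the set of neighbours of $u$, and $N_i(u)$ for those joined to $u$ in colour $i$. Given a vertex $z\notin N(u)$, possibly $z=u$, we divide $N_i(u)$ into three parts according to whether a vertex is joined to $z$ in colour $i$, in another colour, or not at all:
\begin{gather*}
A_i(u,z)=N_i(u)\cap N_i(z),\qquad I_i(u,z)=N_i(u)\cap\big(N(z)\setminus N_i(z)\big),\\
B_i(u,z)=N_i(u)\setminus N(z).
\end{gather*}

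\begin{lemma}\label{split}
Let $u$ be a vertex of a clean graph $G$.
\begin{enumerate}
\item If $H$ is the vertex set of a component of $G[N(u)]$, then $G[H\cup\{u\}]$ is monochromatic.
\item If $z\notin N(u)$ and $v\in I_i(u,z)$, then all common neighbours of $u$ and $v$ lie in $B_i(u,z)$. In particular, $v$ has no neighbour in $A_i(u,z)\cup I_i(u,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each edge of $G[N(u)]$ forms a monochromatic triangle with $u$, and this gives the first part. For the second, a common neighbour $w$ of $u$ and $v$ is joined to both in colour $i$. Since $vz$ has another colour, $w$ is not adjacent to $z$.
\end{proof}

In this section $d(X)$ denotes the sum of the degrees in $G$ of the vertices of $X$, and $e(X)$ the number of edges inside $X$. We put $\binom y2=\frac12y(y-1)$ for all real $y$. This is always at least $-\frac18$, so for all reals $t,y$ we have
\begin{equation}\label{binom}
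(t-1)y-\tbinom t2=\tbinom y2-\tbinom{t-y}2\le\tbinom y2+\tfrac18.
\end{equation}
As in a familiar proof of Mantel's Theorem, we will examine the neighbourhood of a vertex of maximum degree.

\begin{proof}[Proof of Theorem \ref{exact}]
Take a counterexample $G=(V,E)$ with $n=|V|$ as small as possible, and put $M=\max_i|E_i|$. Thus $G$ is clean and not bipartite, $n\ge3$, and $2|E|-M\ge\binom n2+1$.

\begin{claim}\label{mindeg}
Every vertex has degree at least $n/2$.
\end{claim}

\begin{proofc}
Suppose that $d(u)\le\frac12(n-1)$. Then $G-u$ satisfies the hypothesis of the theorem, so by minimality it is bipartite. Fix a bipartition. The numbers $a,b$ of neighbours of $u$ on its two sides are positive, as $G$ is not bipartite. Let $C$ be a component of $G[N(u)]$ of maximum order $c$. Lemma \ref{split} gives $M\ge2c-1$.

At least $a+b-c$ pairs of neighbours of $u$ on opposite sides are non-adjacent. Indeed, if $c=1$ there are $ab\ge a+b-1$ such pairs. If $c\ge2$, then $C$ meets both sides, and each neighbour of $u$ outside $C$ forms such a pair with a vertex of $C$. Hence $|E|\le\frac14(n-1)^2+c$, and $2|E|-M\le\frac12(n-1)^2+1\le\binom n2$, a contradiction.
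\end{proofc}

Let $v$ be a vertex of maximum degree. Put $S=N(v)$, $s=|S|$, $t=n-s$ and $Z=V\setminus(S\cup\{v\})$, so that $|Z|=t-1$ and $t\le n/2$. Since $2|E|\le st+d(S)$, we have
\begin{equation}\label{dS}
d(S)\ge M+\tbinom s2+\tbinom t2+1.
\end{equation}

\begin{claim}\label{comp}
Let $H$ be the vertex set of a component of $G[S]$ with $h=|H|\ge2$, and let $m\ge0$ be an integer. If $m=0$ or $h<n/2$, then
\[
\tfrac{h+m}{h}\,d(H)<M+\tbinom{h+m}2+\tbinom t2+1.
\]
\end{claim}

\begin{proofc}
Let $i$ be the colour of $G[H\cup\{v\}]$ and put $\eta=m/h$. For $z\in Z$, let $A_z,I_z,B_z$ be the intersections of $H$ with $A_i(v,z),I_i(v,z),B_i(v,z)$, and define
\[
\phi(z)=\eta|A_z|+(1+\eta)|I_z|=m+|I_z|-\eta|B_z|.
\]
We have $d(H)=2e(H)+h+\sum_{z}(|A_z|+|I_z|)$ and $M\ge e(H)+h+\sum_z|A_z|$. Therefore
\[
(1+\eta)d(H)-M\le(1+2\eta)e(H)+m+\sum_{z\in Z}\phi(z).
\]
Let $\bar e=\binom h2-e(H)$. As $(1+2\eta)\binom h2+m=\binom{h+m}2-\binom m2$, it is enough to show that
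\[
D:=\sum_{z\in Z}\phi(z)-\tbinom t2-\tbinom m2-(1+2\eta)\bar e<1.
\]

Suppose that $D\ge1$. By (\ref{binom}) with $y=m$, some value of $\phi$ exceeds $m$. Choose $z\in Z$ with $y=\phi(z)$ maximum, and let $a,p,b$ be the sizes of $A_z,I_z,B_z$. Then $p\ge1$ since $y>m$. Also $b\ge1$ by Lemma \ref{split}, because every vertex of $H$ has a neighbour in $H$. Let $q$ be the number of non-adjacent pairs in $H$ that meet $B_z$, and let $g=\sum_{z'\in Z}(y-\phi(z'))$. Lemma \ref{split} gives $\bar e\ge\binom p2+ap+q$. Using (\ref{binom}), and then substituting $y=m+p-\eta b$ and $m=\eta(a+p+b)$, we find
\begin{align*}
D&\le\tfrac18+\tbinom y2-\tbinom m2-(1+2\eta)\left(\tbinom p2+ap\right)-q-g\\
&=\tfrac18+\eta(1-\eta b)\left(p+\tfrac b2\right)-(1+\eta)ap-\eta^2ab-q-g.
\end{align*}
This forces $0<\eta b<1$. Moreover $\eta(1-\eta b)\le\frac1{4b}$, so
\begin{equation}\label{D}
1\le D\le\tfrac14+\tfrac p4-q-g,
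\end{equation}
and in particular $p\ge3$.

Since $\eta>0$, our hypothesis gives $h<n/2$. A vertex $u\in B_z$ has at most $h$ neighbours in $S\cup\{v\}$, so by Claim \ref{mindeg} it has a neighbour $z'\in Z$. By Lemma \ref{split}, no vertex of $I_{z'}$ is adjacent to $u$. Thus $|I_{z'}|\le q+1$ and $\phi(z')\le m+q+1$. On the other hand $y>m+p-1$, so $q+g>p-2$. Now (\ref{D}) gives $1<\frac94-\frac34p\le0$, which is absurd.
\end{proofc}

Suppose first that some component of $G[S]$ has vertex set $H$ of size $h\ge n/2$. The vertices of $S\setminus H$ have no neighbour in $H$, so they have degree at most $h$. Claim \ref{comp} with $m=0$ yields
\[
d(S)<M+\tbinom h2+h(s-h)+\tbinom t2+1\le M+\tbinom s2+\tbinom t2+1,
\]
contrary to (\ref{dS}). So all components of $G[S]$ have order less than $n/2$.

If $S$ were independent, Claim \ref{mindeg} would force $s=t=n/2$ and all edges between $S$ and $V\setminus S$ to be present. As the maximum degree is $s$, the graph would then be bipartite. So $G[S]$ has an edge. An isolated vertex of $G[S]$ has degree at most $t\le n/2$ in $G$, and no vertex has smaller degree. Hence some component has vertex set $H$ with $h=|H|\ge2$ and $d(H)/h\ge d(S)/s$. Claim \ref{comp} with $m=s-h$ now contradicts (\ref{dS}).
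\end{proof}

\section{The Proof of Theorem \ref{main}}

We first collect some facts about $\Lambda$. Given $e_1,\ldots,e_k\ge0$ with sum $e$, let
\[
\Phi(\tau)=\tau+\sum_i\big(\sqrt{\tau^2+2e_i}-\tau\big),
\]
so that $\Lambda=\min_{\tau\ge0}\Phi(\tau)$. From $\Phi(\tau)\le\tau+e/\tau$ we get $\Lambda\le2\sqrt e$. The function $\Lambda$ is continuous and is unaffected by zero entries. Multiplying every $e_i$ by $\lambda^2$, where $\lambda>0$, multiplies it by $\lambda$. If at most one $e_i$ is positive, then $\Lambda=\sqrt{2e}$. Otherwise $\Phi$ has negative right derivative at $0$, and
\begin{equation}\label{second}
\Phi''(\tau)=\sum_i\frac{2e_i}{(\tau^2+2e_i)^{3/2}}>0\qquad(\tau>0),
\end{equation}
so $\Phi$ has a unique minimizer $t>0$. In this case we put $\ell_i=\sqrt{t^2+2e_i}$ and $p_i=1-t/\ell_i$. Since $\Phi'(t)=0$ and $2e_i=p_i\ell_i(\ell_i+t)$, we have
\begin{equation}\label{opt}
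\sum_ip_i=1\qquad\text{and}\qquad\Lambda=t+\sum_ip_i\ell_i=\sum_i\frac{2e_i}{\ell_i}.
\end{equation}

We will optimize over vertex weights. This method is due to Motzkin and Straus \cite{MS}, and it was applied to several edge counts at once in \cite{FM}. We also compare a vertex with a modified copy of itself, in the spirit of Zykov \cite{Zy}. The heart of the proof is an inequality for a single colour, Lemma \ref{onecolour}. Its comparison of the common neighbours and common non-neighbours of an edge resembles the counting used for books in \cite{BN}. It rests on the following elementary estimate, in which $y_+=\max\{y,0\}$.

\begin{lemma}\label{numeric}
Let $0<t\le\ell$, and put $x=\ell-t$ and $\theta=(\ell^2-t^2)/\ell$. For $c\ge0$ and $r,r'\in(c,\ell]$ define
\[
\sigma_c(r,r')=\frac{t(\ell-r)}{\ell}\Big(\frac{tc}{r'-c}-x\Big)_+,\qquad
g_c(r,r')=\begin{cases}r(2r'-c)&\text{if }r>\theta,\\ \ell^2-t^2&\text{if }r\le\theta.\end{cases}
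\]
Then $2tc+x(r+r')\le g_c(r,r')+g_c(r',r)+\sigma_c(r,r')+\sigma_c(r',r)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_c(r,r')$, $\sigma'=\sigma_c(r',r)$ and
\[
\Delta=2tc+x(r+r')-g_c(r,r')-g_c(r',r).
\]
We must show that $\Delta\le\sigma+\sigma'$. Put $\rho=\ell-r$, $\rho'=\ell-r'$, $y=r'-c$ and $y'=r-c$. Note that $\theta=x+xt/\ell$, and that $r>\theta$ is equivalent to $\rho<t^2/\ell$. By symmetry there are three cases.

\begin{itemize}
\item Suppose $r,r'\le\theta$. Then $2tc+x(r+r')\le\ell(r+r')\le2(\ell^2-t^2)$, so $\Delta\le0$.

\item Suppose $r,r'>\theta$. Expanding gives
\[
\Delta=\big(c\rho-(2r-x)y\big)+\big(c\rho'-(2r'-x)y'\big).
\]
If the first bracket is positive, then $c\rho/y>2r-x>0$, and so
\[
\sigma\ge\frac t\ell\big(t(2r-x)-x\rho\big)\ge\rho\Big(2r-x-\frac{xt}\ell\Big)=\rho(2r-\theta)\ge c\rho.
\]
Hence the first bracket is always at most $\sigma$. In the same way the second is at most $\sigma'$.

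\item Suppose $r\le\theta<r'$. Expanding gives
\[
\Delta=\big(t(c-x)-xy'\big)+\big(\rho'(c-x)-2(r'-x)y'\big).
\]
If $c\le x$ then $\Delta\le0$, so let $c>x$. The inequality $c\le\theta$ says that $t(c-x)\le x(\ell-c)$. Using this and $y\le\ell-c$, we get
\[
\sigma\ge\frac{t\rho}\ell\Big(\frac{tc}{\ell-c}-x\Big)=t(c-x)\Big(1-\frac{y'}{\ell-c}\Big)\ge t(c-x)-xy'.
\]
The second bracket is at most $0$ when $y'\ge\rho'$. When $y'<\rho'$, we use $\rho'<t^2/\ell\le t$ to obtain
\[
\sigma'\ge\frac t\ell(tc-x\rho')\ge\frac{t^2}\ell(c-x)\ge\rho'(c-x).
\]
So the two brackets are at most $\sigma$ and $\sigma'$ respectively.\qedhere
\end{itemize}
\end{proof}

A \emph{weighted} graph is an edge-coloured graph with a function $\omega:V\to[0,1]$ of total sum $1$. Write $\omega(X)=\sum_{u\in X}\omega(u)$. In a weighted graph we measure degrees and colour classes by weight:
\[
d(u)=\omega(N(u)),\qquad d_i(u)=\omega(N_i(u)),\qquad e_i=\sum_{uv\in E_i}\omega(u)\omega(v).
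\]
Thus $\sum_u\omega(u)d_i(u)=2e_i$ and $\sum_i2e_i\le1$.

\begin{lemma}\label{onecolour}
Let $G$ be a clean weighted graph with positive weights, let $i$ be a colour, and let $0<t\le\ell$ be any reals with $2e_i\le\ell^2-t^2$. Suppose that every vertex $u$ satisfies
\[
d_i(u)\le\ell\qquad\text{and}\qquad\frac{d_i(u)}\ell+\frac{d(u)-d_i(u)}t\ge1.
\]
Then
\[
(\ell+t)\sum_u\omega(u)d_i(u)d(u)\le2e_i(\ell^2-t^2+t)+t\ell\,\varepsilon_i,
\]
where
\[
\varepsilon_i=\sum_u\sum_{z\notin N(u)}\omega(u)\omega(z)\Big(\frac{\omega(I_i(u,z))}t-\frac{\omega(I_i(u,z)\cup B_i(u,z))}\ell\Big)_+.
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{numeric}. Call colour $i$ red, and write $r(u)=d_i(u)$. For a red edge $uv$, let $c=c_{uv}$ be the weight of $N(u)\cap N(v)$. This set is contained in $N_i(u)\setminus\{v\}$, so $c<r(u)$, and likewise $c<r(v)$. For a quantity $\psi$ depending on $u$ and $v$, write
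\[
\langle\psi\rangle=\sum_u\sum_{v\in N_i(u)}\omega(u)\omega(v)\,\psi.
\]
This is unchanged if the roles of $u$ and $v$ in $\psi$ are exchanged. We have $\langle1\rangle=2e_i$, and the sum to be bounded is $\langle d(u)\rangle$.

Fix $u$ and $z\notin N(u)$, and put $I=I_i(u,z)$ and $B=B_i(u,z)$. For $v\in I$, Lemma \ref{split} gives $c_{uv}\le\omega(B)$, and hence $r(u)-c_{uv}\ge\omega(I)$. Therefore
\begin{align*}
\sum_{v\in I}\omega(v)\max\Big\{x,\frac{tc_{uv}}{r(u)-c_{uv}}\Big\}&\le\max\{x\,\omega(I),\,t\,\omega(B)\}\\
&=t\,\omega(B)+t\ell\Big(\frac{\omega(I)}t-\frac{\omega(I\cup B)}\ell\Big)_+.
\end{align*}
Multiply by $\omega(u)\omega(z)$ and sum over $u$ and $z$. For a given red edge $uv$, the vertices $z\notin N(u)$ with $v\in I_i(u,z)$ are exactly the non-red neighbours of $v$, since $G$ is clean. Their weight is $d(v)-r(v)$, which by hypothesis is at least $t(\ell-r(v))/\ell$. The vertices $z\notin N(u)$ with $v\in B_i(u,z)$ have weight $1-d(u)-d(v)+c$. It follows that
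\[
\big\langle x(d(v)-r(v))+\sigma_c(r(v),r(u))\big\rangle\le t\,\big\langle1-d(u)-d(v)+c\big\rangle+t\ell\,\varepsilon_i.
\]
We rearrange this using $x+2t=\ell+t$, and then apply Lemma \ref{numeric} to each red edge, taking its two orientations together:
\begin{align*}
(\ell+t)\langle d(u)\rangle&\le2e_it+\big\langle tc+xr(v)-\sigma_c(r(v),r(u))\big\rangle+t\ell\,\varepsilon_i\\
&\le2e_it+\big\langle g_c(r(u),r(v))\big\rangle+t\ell\,\varepsilon_i.
\end{align*}
For fixed $u$, the sum $\sum_{v\in N_i(u)}\omega(v)(2r(v)-c_{uv})$ is twice the weight of the red edges meeting $N_i(u)$. So it is at most $2e_i\le\ell^2-t^2$. Whether or not $r(u)>\theta$, we conclude that
\[
\sum_{v\in N_i(u)}\omega(v)\,g_c(r(u),r(v))\le r(u)(\ell^2-t^2).
\]
Hence $\langle g_c(r(u),r(v))\rangle\le2e_i(\ell^2-t^2)$, and the lemma follows.
\end{proof}

We now prove the first part of Theorem \ref{main} in a weighted form. The original statement is recovered by giving every vertex weight $1/|V|$.

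\begin{theorem}\label{weighted}
Every clean weighted graph satisfies $\Lambda(e_1,\ldots,e_k)\le1$.
\end{theorem}

\begin{proof}
Let $F_m$ be the maximum of $\Lambda$ over clean weighted graphs with at most $m$ vertices and any number of colours. It exists by compactness, since there are finitely many such coloured graphs up to the names of the vertices and colours. The sequence $F_m$ is non-decreasing and has a limit $F_\infty\le\sqrt2$. Assume that $F_\infty>1$. Below, $m$ is large, and $o(1)$ denotes a quantity tending to $0$ as $m\to\infty$, uniformly in all other choices.

Let $G$ attain $F=F_m>1$. Discard the vertices of weight zero and then the unused colours. At least two colours remain, as otherwise $F\le1$. Let $t,\ell_i,p_i$ be as in (\ref{opt}). Since $\ell_i\le t+1$, that equation gives $t\le F\le2t+1$. In particular, $t$ is bounded away from $0$ as $m\to\infty$.

\begin{claim}\label{regular}
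Every vertex $u$ satisfies $\sum_id_i(u)/\ell_i=F$.
\end{claim}

\begin{proofc}
By (\ref{second}) and the implicit function theorem, the minimizer $t$ depends smoothly on $e_1,\ldots,e_k$. As $\Phi'(t)=0$, we get $\partial\Lambda/\partial e_i=1/\ell_i$. So the sum in the claim is $\partial\Lambda/\partial\omega(u)$. The weights are positive and maximize $\Lambda$ subject to having sum $1$, so these derivatives are all equal. Their $\omega$-weighted average is $\sum_i2e_i/\ell_i$, which is $F$ by (\ref{opt}).
\end{proofc}

Introduce a new colour $0$, with $e_0=0$ and $\ell_0=t$.

\begin{claim}\label{new}
Suppose that a vertex is added to $G$ so that the graph stays clean, and let $a_i$ be the weight of its neighbourhood in colour $i$. Then $\sum_{i=0}^ka_i/\ell_i\le F+o(1)$.
\end{claim}

\begin{proofc}
Give the new vertex weight $\delta=1/m+\sqrt{F_\infty-F}=o(1)$. The total weight becomes $1+\delta$, and $e_i$ becomes $e_i+\delta a_i$. By rescaling, the new value of $\Lambda$ is at most $(1+\delta)F_\infty$. If $\tau$ attains the minimum defining this new value, then
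\begin{align}
(1+\delta)F_\infty&\ge\tau+\sum_{i=0}^k\big(\sqrt{\tau^2+2e_i+2\delta a_i}-\tau\big)\nonumber\\
&\ge\Phi(\tau)+\delta\sum_{i=0}^k\frac{a_i}{\sqrt{\tau^2+2e_i+2\delta}},\label{perturb}
\end{align}
where $\Phi$ still refers to $G$. Thus $\tau\le\Phi(\tau)\le\Phi(t)+o(1)<2$. The bound $\Lambda\le2\sqrt e$ gives $\sum_i2e_i>\frac12$, so (\ref{second}) shows that $\Phi''\ge\frac12\cdot5^{-3/2}$ on $(0,2]$. Hence $\tau=t+o(1)$. As $\ell_i\ge t$ and $t$ is bounded away from $0$, the $i$th denominator in (\ref{perturb}) is $(1+o(1))\ell_i$. Since $\Phi(\tau)\ge F$, we obtain
\[
\sum_{i=0}^k\frac{a_i}{\ell_i}\le(1+o(1))\Big(F_\infty+\frac{F_\infty-F}\delta\Big),
\]
and the right side is $F+o(1)$ by the choice of $\delta$.
\end{proofc}

\begin{claim}\label{expand}
For all vertices $u$ and $z\notin N(u)$,
\[
\sum_{i=1}^k\Big(\frac{\omega(I_i(u,z))}t-\frac{\omega(I_i(u,z)\cup B_i(u,z))}{\ell_i}\Big)_+=o(1).
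\]
\end{claim}

\begin{proofc}
Add a vertex $u^*$ with the same neighbours as $u$, in the same colours. The graph stays clean. For each $i$ whose term in the sum is positive, delete the edges from $u^*$ to $B_i(u,z)$, and give colour $0$ to the edges from $u^*$ to $I_i(u,z)$. By Lemma \ref{split} the recoloured edges lie in no triangle, so the graph is still clean. By Claim \ref{regular}, the value of $\sum_{i=0}^ka_i/\ell_i$ for $u^*$ is $F$ plus the displayed sum. Now apply Claim \ref{new}.
\end{proofc}

Put $T=Ft$ and $L_i=F\ell_i$. By Claim \ref{regular}, every vertex $u$ has $\sum_id_i(u)/L_i=1$. Also $L_i\ge T$ and $2e_i\le L_i^2-T^2$ for all $i$. So Lemma \ref{onecolour} applies to each colour $1\le i\le k$, with $T$ and $L_i$ in place of $t$ and $\ell$. Claim \ref{expand} shows that the resulting error terms satisfy $\sum_i\varepsilon_i=o(1)$. Dividing the conclusion of the lemma by $L_i(L_i+T)$ gives
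\[
\sum_u\omega(u)d(u)\frac{d_i(u)}{L_i}\le2e_i-T\,\frac{2e_i}{L_i}+T\,\frac{p_i}{F^2}+\varepsilon_i.
\]
Sum over $i$. The left side becomes $\sum_u\omega(u)d(u)=\sum_i2e_i$, while $\sum_i2e_i/L_i=\sum_ip_i=1$ by (\ref{opt}). We are left with
\[
T\big(1-F^{-2}\big)\le o(1).
\]
This is impossible, since $T$ is bounded away from $0$ and $F\to F_\infty>1$.
\end{proof}

For the second part of Theorem \ref{main} we round a standard graph, taking care that the error does not grow with $k$.

\begin{proof}[Proof of the second part of Theorem \ref{main}]
If at most one $e_i$ is positive, a monochromatic subgraph of the complete graph on $\lceil\Lambda\rceil+1$ vertices will do. Otherwise take $t,\ell_i,p_i$ as in (\ref{opt}), put $x_i=\ell_i-t$, and let $\gamma_i$ be the fractional part of $x_i$. Note that $e_i=tx_i+\frac12x_i^2$. Form the standard graph with $|X_0|=\lceil t+\frac12\rceil$ in which $|X_i|=\lfloor x_i\rfloor+1$ if $\gamma_i\ge1-p_i$, and $|X_i|=\lfloor x_i\rfloor$ otherwise. It has at least $t|X_i|+\frac12|X_i|^2$ edges of colour $i$.

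Let $b_i\ge0$ be the number of edges of colour $i$ still needed. In the first case $b_i=0$ and $|X_i|\le x_i+p_i$. In the second, $b_i\le\gamma_i\ell_i$, so $b_i/t\le\gamma_i/(1-p_i)\le\gamma_i+p_i$. Either way,
\[
|X_i|+b_i/|X_0|\le x_i+p_i.
\]
Add $\lceil\sum_ib_i/|X_0|\rceil$ vertices, each with neighbourhood $X_0$. The new edges lie in no triangle, so we may colour them to make up every shortfall. Finally delete any surplus edges. The result is clean, has the required class sizes, and has fewer than
\[
\left(t+\tfrac32\right)+\sum_i(x_i+p_i)+1=\Lambda+\tfrac72
\]
vertices.
\end{proof}

It remains to deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{two}]
Let $e_1=\frac12a^3(a+2b)$ and $e_2=\frac12b^3(2a+b)$. At $t=ab$ we have $\sqrt{t^2+2e_1}=a(a+b)$ and $\sqrt{t^2+2e_2}=b(a+b)$, so $\Phi'(t)=0$. Hence $\Lambda(e_1,e_2)=a^2+ab+b^2=|V|$. Increasing $e_1$ and $e_2$ increases $\Phi$ everywhere, so $\Lambda(|E_1|,|E_2|)>|V|$, and Theorem \ref{main} applies.
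\end{proof}

\begin{proof}[Proof of Corollary \ref{mean}]
Since $(k-1)^2+(2k-1)=k^2$, the Cauchy--Schwarz inequality gives
\[
k\sqrt{t^2+2|E_i|}\ge(k-1)t+\sqrt{(4k-2)|E_i|}
\]
for all $t\ge0$. Summing over $i$ shows that $\Lambda(|E_1|,\ldots,|E_k|)\ge\frac1k\sqrt{4k-2}\,\sum_i\sqrt{|E_i|}>|V|$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{largest}]
For a graph as in the statement, Theorem \ref{main} provides $0\le t\le n$ and reals $x_i\ge0$ with $|E_i|=tx_i+\frac12x_i^2$ and $\sum_ix_i\le n-t$. Take $x,q,y$ as in the definition of $f$. Then $x_i\le x$ for all $i$. The function $\xi\mapsto t\xi+\frac12\xi^2$ is convex and increasing for $\xi\ge0$, and vanishes at $0$. So $|E|\le qM+ty+\frac12y^2\le f(n,M)$.

Conversely, choose $t$ attaining $f(n,M)$. The list consisting of $q$ copies of $M$ and one copy of $\lfloor ty+\frac12y^2\rfloor$ has $\Lambda\le n$, and its sum exceeds $f(n,M)-1$. By Theorem \ref{main}, after adding isolated vertices if necessary, it is realized by a clean graph on $n+3$ vertices. Deleting three vertices removes at most $3n+3$ edges.
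\end{proof}

\end{document}
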